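\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{True thermal phase transitions and exact mixed-state fidelity\\ of the Ising ring in a complex field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\mathcal{PT}$-symmetric Ising ring in a complex staggered field is known to keep a rounded trace of its quantum phase transition at finite temperature. We show that it also has true phase transitions at nonzero temperature. We obtain the free energy in the whole complex-field plane and prove that every nonzero imaginary field produces infinitely many first-order transitions. Inside the ferromagnetic region they carry long-range order, and each survives a weak real field and weak symmetric interactions that destroy the free-fermion structure. From a closed expression for the mixed-state fidelity we show that it has a cusp at these transitions. We also derive its universal scaling function near the quantum critical circle, which replaces an earlier numerical fit by an exact law.
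\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

A Hermitian spin chain with finite-range interactions has an analytic free energy and exponentially decaying correlations at every nonzero temperature \cite{Araki}. Its quantum phase transition (QPT) therefore leaves only a crossover, which the mixed-state fidelity can detect \cite{ZQWS}. For the Hermitian Ising chain this fidelity is known exactly \cite{BGC}, as are the low-temperature scaling of its metric \cite{ZCG} and its ground-state scaling function \cite{RD}.

A non-Hermitian Ising ring with a complex staggered field has a QPT on a circle in the field plane \cite{LZZS}. Li and Song \cite{LS} found numerically that its biorthogonal mixed-state fidelity has a dip on this circle at low temperature, and they fitted the depth of the dip. They left other non-Hermitian systems as an open problem. Later work on the biorthogonal fidelity has mostly concerned single eigenstates \cite{STK,TJCT}. At finite temperature two sources of singularities are known. One is a resonance between an imaginary quasiparticle energy and a Matsubara frequency \cite{Wei,AMM,SEMA}. The other is a crossing of transfer-matrix eigenvalues, studied in classical chains with complex parameters \cite{BHMO,SHK} and in the Hermitian quantum Ising chain at complex temperature \cite{Liu1,Liu2}. The latter work is closest to ours in mechanism, but its singular lines never reach real temperatures.

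Here we ask whether the finite-temperature criticality of the ring is only residual, and what exactly the fidelity measures. We find that it is not only residual. The parity-dependent terms dropped in Ref.~\cite{LS} can dominate in the thermodynamic limit. They cause an infinite sequence of transitions at real temperatures, in a region where all quasiparticle energies have positive real parts and no resonance is possible. These transitions show long-range order, persist in interacting chains, and give the fidelity a cusp. To our knowledge they have not been reported before. We also determine the residual dip on the circle in closed form.

Section \ref{sec_model} gives the free energy and the transitions. Section \ref{sec_fidelity} treats the fidelity, and Sec.~\ref{sec_summary} discusses the scope of the results. The longer proofs are in the Appendices.

\section{Model and solution}
\label{sec_model}

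The ring has $N$ cells of two spins, with Hamiltonian
\begin{equation}
\mathcal{H}=-\sum_{j=1}^{2N}\left(\sigma_j^z\sigma_{j+1}^z+g_j\sigma_j^x\right),\quad g_j=\eta+i(-1)^j\xi .
\label{H}
\end{equation}
It is invariant under $\mathcal{PT}$, the reflection $j\to 2N+1-j$ combined with complex conjugation. We write $\vec r=(\eta,\xi)=r(\cos\varphi,\sin\varphi)$ with $r>0$. The ground state is ferromagnetic in the disk $r<1$ \cite{LZZS}. The thermal state is $\rho=e^{-\beta\mathcal H}/Z$ with $Z=\tr e^{-\beta\mathcal H}$.

The parity $\Pi=\prod_j\sigma_j^x$ is conserved. In the sector $\Pi=\sigma=\pm$ the model consists of free fermions with momenta in $\mathcal K_\sigma=\{k\in(-\pi,\pi]:e^{ikN}=-\sigma\}$. Their energies are $2\epsilon_\pm=2(s\pm d)$, where
\begin{gather}
s^2=\tfrac12(1+\eta^2-\xi^2+D),\quad d^2=s^2-D,\notag\\
D=|r^2-e^{ik}|.
\label{sd}
\end{gather}
Here $s\ge|\eta|$ is real and strictly increasing on $[0,\pi]$. The quantity $d$ is nonnegative or imaginary, and $d^2\ge-\xi^2$ with equality at $k=\pi$. As derived in Appendix \ref{app_solution},
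\begin{gather}
Z=\tfrac12\left[C_++C_-+S_++\sgn(1-r)S_-\right],\label{Z}\\
C_\sigma=\prod_{k\in\mathcal K_\sigma}2(\cosh2\beta s+\cosh2\beta d),\notag\\
S_\sigma=\prod_{k\in\mathcal K_\sigma}2(\cosh2\beta s-\cosh2\beta d).\notag
\end{gather}
This four-term structure is familiar from Hermitian Ising models \cite{Kaufman,Katsura}. There $S_\sigma$ is negligible for $N\to\infty$ at fixed $\beta$, and the factorized thermal state of Ref.~\cite{LS} amounts to dropping it. For imaginary $d$, however, $\cosh2\beta d$ can be negative.

To compare the terms, define
\begin{equation}
\psi_{C,S}=\int_0^\pi\frac{\dd k}{\pi}\ln\left[2(\cosh2\beta s\pm\cosh2\beta d)\right],
\end{equation}
the frequency sets $\Omega_F=\frac\pi\beta(\mathbb Z+\frac12)$ and $\Omega_B=\frac\pi\beta\mathbb Z$, and a function $\gamma(\omega)\ge0$ by
\begin{equation}
2r\sinh\frac{\gamma}{2}=\sqrt{(\omega^2+1-r^2)^2+4\eta^2\omega^2}.
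\label{gamma}
\end{equation}
Appendix \ref{app_solution} rewrites Eq.~(\ref{Z}) as a sum of positive terms,
\begin{equation}
Z=e^{N\psi_C}\!\!\sum_{A\subset\Omega_F}\!\!e^{-N\gamma(A)}+e^{N\psi_S}\!\!\sum_{A\subset\Omega_B}\!\!e^{-N\gamma(A)},
\label{Zsum}
\end{equation}
where $\gamma(A)=\sum_{\omega\in A}\gamma(\omega)$. The first sum runs over finite sets of even size. The second runs over sets of even size if $r\le1$ and of odd size if $r>1$. Hence, for all fields and temperatures,
\begin{gather}
\psi\equiv\lim_{N\to\infty}\frac{\ln Z}{N}=\psi_C+\max(0,-\kappa),\label{psi}\\
\kappa=\gamma_*+\frac2\pi\int_0^\pi\artanh\left(\frac{\cosh2\beta d}{\cosh2\beta s}\right)\dd k.\label{kappa}
\end{gather}
Here $\gamma_*=0$ for $r\le1$, and $\gamma_*=\min_{\Omega_B}\gamma$ for $r>1$.

The function $\cosh2\beta s+\cosh2\beta d$ is entire and symmetric in $s^2$ and $d^2$, so it is analytic in $\eta,\xi,\beta$ and $k$. It vanishes only for $k=0$, $\eta=0$ and $\sqrt{\xi^2-1}\in\Omega_F$. Away from these resonances $\psi_C$ is analytic, even on the circle. In the open disk $\psi_S$ and $\kappa=\psi_C-\psi_S$ are analytic too. A simple zero of $\kappa(\beta)$ is then a first-order transition, at which the energy per cell jumps by $\mathcal L=|\partial_\beta\kappa|$.

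Our first result is that such transitions exist. \emph{For $\eta=0$ and every $\xi\ne0$ there are infinitely many first-order transitions at nonzero temperature.} We take $\xi>0$ without loss of generality. For $0<\xi\le1$, Appendix \ref{app_axis} gives
\begin{equation}
\kappa=\frac{4(1+\xi^2)^{1/4}}{\sqrt{\pi\beta\xi}}\,e^{-2\beta}\left[\cos(2\beta\xi-\theta)+O(\beta^{-1})\right]
\label{asym}
\end{equation}
with $\theta=\frac\pi4+\frac12\arctan\xi$. For all large integers $n$ there is a simple zero at
\begin{equation}
\beta_n=\frac{(4n-1)\pi+2\arctan\xi}{8\xi}+O(n^{-1}),
\label{betan}
\end{equation}
and $\mathcal L\simeq8(1+\xi^2)^{1/4}(\xi/\pi\beta_n)^{1/2}e^{-2\beta_n}$. This includes the three-phase point $\xi=1$, which Ref.~\cite{LS} set aside. For $\xi>1$ and all large $n$ there is a transition exactly at
\begin{equation}
\beta_n=\frac{(n-\frac12)\pi}{\sqrt{\xi^2-1}},\qquad\mathcal L=\frac{4(\xi^2-1)}{\xi\beta_n}.
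\label{res}
\end{equation}
This second family arises from the known resonance mechanism \cite{Wei,AMM,SEMA}. We only add the proof that $S_\sigma$ does not mask it.

\emph{The transitions inside the disk carry long-range order.} For $\eta=0$, $0<\xi<1$ and $l\to\infty$,
\begin{gather}
\lim_{N\to\infty}\tr(\rho\,\sigma_j^z\sigma_{j+l}^z)=\mathcal M\,e^{-|\kappa|l/2}[1+o(1)],\label{lro}\\
\mathcal M=(1+\xi^2)^{1/4}\exp\sum_{m\ge1}m\alpha_m^2>0,\notag
\end{gather}
where $\alpha_m$ are the Fourier coefficients in $q$ of $\ln\tanh(\beta\sqrt{1-\xi^2+2i\xi\cos q})$. At $\beta_n$ the correlation tends to a positive constant.

\emph{They also do not depend on exact solvability.} Add a $\mathcal{PT}$-symmetric interaction $\mathcal V=\sum_m\mathcal V_m$, where the $\mathcal V_m$ are the translates of any operator that acts on two adjacent cells and commutes with $\Pi$. Examples are couplings $\sigma_j^z\sigma_{j+2}^z$ and $\sigma_j^x\sigma_{j+1}^x$. Fix $0<\xi<1$ and a simple zero $\beta_n$ at $\eta=0$. Appendix \ref{app_int} proves that, for small enough $|\eta|$ and $\|\mathcal V_m\|$, the ring $\mathcal H+\mathcal V$ has a first-order transition with long-range order near $\beta_n$.

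Equation (\ref{kappa}) also limits where transitions can occur. There are none for $\beta|\xi|\le\pi/4$, since then $\kappa>0$ and no resonance is reached. At a point of the disk with $\eta\ne0$ there are at most finitely many. Indeed, $d$ is then real on some interval $[0,k_1]$, which contributes at least $(k_1/\pi)\sech[2\beta s(k_1/2)]$ to $\kappa$. The rest of the integral is $O(e^{-2\beta s(k_1)})$, so the analytic function $\kappa$ is positive at both large and small $\beta$.

\section{Mixed-state fidelity}
\label{sec_fidelity}

We study the fidelity of Ref.~\cite{LS} and its rate per cell,
\begin{equation}
F=\tr\sqrt{\tilde\rho^{1/2}\rho\tilde\rho^{1/2}},\qquad\ell=\lim_{N\to\infty}\frac{\ln F}{N}.
\end{equation}
Thus $F$ is a sum of square roots of the eigenvalues of $\rho\tilde\rho$. These are complex for $\xi\ne0$, so the roots must be specified. The principal root is unsuitable, because it fails to give $\sqrt{\rho^2}=\rho$ once an eigenvalue of $\rho$ has negative real part.

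For two states with the same Hamiltonian and inverse temperatures $\beta\pm\delta$, the root that is continuous in $\delta$ and equals $\rho$ at $\delta=0$ gives the usual expression $F=Z(\beta)/\sqrt{Z(\beta-\delta)Z(\beta+\delta)}$ \cite{ZQWS}. Near each transition of Sec.~\ref{sec_model}, including the interacting ones, $Z$ is a sum of two exponentials whose exponents cross transversally, up to exponentially small relative corrections. At the transition, therefore,
\begin{equation}
\ell=-\tfrac12\mathcal L|\delta|+O(\delta^2),\quad\lim_{N\to\infty}F\big|_{\delta=y/N}=\sech\frac{\mathcal Ly}{2}.
\label{Ftemp}
\end{equation}

Now take two states of the model (\ref{H}) at the same $\beta$ and at fields $\vec r\mp\Delta\vec r$. A tilde marks the second state. The one-particle matrix is
\begin{equation}
h=\begin{pmatrix}0&M(k)\\M(-k)^T&0\end{pmatrix},\quad M(k)=\begin{pmatrix}g_1&-e^{-ik}\\-1&g_2\end{pmatrix}.
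\label{h}
\end{equation}
With $U=e^{-2\beta h}e^{-2\beta\tilde h}$, define
\begin{gather}
p=\tfrac14\sqrt{\det(1+U)},\quad w=1+2p+\tfrac14\tr U,\notag\\
u=\sgn(\cosh2\beta d)\,\mathrm{Re}\sqrt w,
\label{pwu}
\end{gather}
where $d$ is taken at the midpoint $\vec r$. Both $\tr U$ and $\det(1+U)$ are real. We assume $|\xi|,|\tilde\xi|<1$ and $\det(1+U)>0$, which will hold in all cases below. Then (Appendix \ref{app_solution})
\begin{equation}
F=\frac{\sum_{\sigma}\left[\prod_k(X_k+Y_k)+\sigma\prod_k(X_k-Y_k)\right]}{2\sqrt{Z\tilde Z}},
\label{F}
\end{equation}
with products over $\mathcal K_\sigma\cap[0,\pi]$. For $0<k<\pi$,
\begin{equation}
X_k=4(1+p),\qquad Y_k=4u,
\label{XY}
\end{equation}
and the factors for $k=0,\pi$ are given in Eq.~(\ref{unpaired}). The roots chosen in Eq.~(\ref{pwu}) make $F$ real and symmetric, give $F(\rho,\rho)=1$, and reproduce the Uhlmann fidelity for Hermitian states.

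\emph{At fixed $\beta$ and $0<r<1$, the fidelity has a cusp on the transition set and nowhere else.} Where $\kappa=0$,
\begin{gather}
\ell=-\tfrac12|\Delta\vec r\cdot\nabla\kappa|+o(\Delta r),\label{cusp}\\
\lim_{N\to\infty}F\big|_{\Delta\vec r=\vec y/N}=\sech\left(\tfrac12\vec y\cdot\nabla\kappa\right).\label{sech}
\end{gather}
Where $\kappa\ne0$, we have $\ell=o(\Delta r)$ and the limit (\ref{sech}) equals $1$. Appendix \ref{app_axis} shows that $\nabla\kappa\ne0$ at the points (\ref{betan}).

To prove this, note that at $\Delta r=0$
\begin{gather*}
p=p_0=\cosh^22\beta s+\cosh^22\beta d-1>0,\\
u=u_0=2\cosh2\beta s\cosh2\beta d,\qquad w=u_0^2,\\
X_k\pm Y_k=4(\cosh2\beta s\pm\cosh2\beta d)^2>0 .
\end{gather*}
Reversing $\Delta\vec r$ interchanges the two factors of $U$ and preserves its spectrum. So $p$ and $w$ are even analytic functions of $\Delta\vec r$, and they change by $O(\Delta r^2)$ uniformly in $k$. It follows that
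\begin{equation}
|p-p_0|+|u-u_0|\le c\min\left(\Delta r,\frac{\Delta r^2}{|u_0|}\right),
\label{bound}
\end{equation}
where $c$ and $c'$ denote positive constants throughout. The function $u_0(k)$ is analytic and $u_0(0)>0$, so it has finitely many zeros. The sum of Eq.~(\ref{bound}) over $k$ is therefore $N\,o(\Delta r)$ if $N\to\infty$ first, and $o(1)$ if $\Delta r=O(1/N)$. The factors at $k=0,\pi$ are continuous. All four terms of Eq.~(\ref{F}) are positive, because $X_0<Y_0$ in the disk. Hence the numerator equals $2Z(\vec r)$ times $e^{N o(\Delta r)}$ in the first case and times $1+o(1)$ in the second. Inserting $Z=(e^{N\psi_C}+e^{N\psi_S})[1+O(e^{-cN})]$ at the three points $\vec r$ and $\vec r\mp\Delta\vec r$ gives all the statements.

We turn to the residual criticality on the circle. Fix $\varphi$ with $\cos\varphi\ne0$. Let both fields lie within $O(1/\beta)$ of $(\cos\varphi,\sin\varphi)$, with radii $r_1,r_2$ such that $\beta(r_i-1)/|\cos\varphi|\to x_i$ as $\beta\to\infty$. Appendix \ref{app_circle} proves that \emph{the fidelity then obeys the scaling law}
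\begin{gather}
\lim_{\beta\to\infty}\beta\ell=-\frac{|\cos\varphi|}{\pi}\,\Phi(x_1,x_2),\label{scaling}\\
\Phi=-\int_0^\infty\!\dd q\,\ln\frac{|1+\zeta_1\zeta_2^*|+\sech E_1\sech E_2}{2},\notag
\end{gather}
where $E_i=|x_i+iq|$ and $\zeta_i=(x_i+iq)\tanh(E_i)/E_i$. The function $\Phi$ is the same all along the circle, including the Hermitian point $\varphi=0$. The imaginary field enters only through $|\cos\varphi|$. The proof also gives $\kappa>0$ in this regime, so the dip is a crossover without any thermodynamic singularity.

For radii $1\pm\Delta r$ we have $x_1=-x_2=x=\beta\Delta r/|\cos\varphi|$. The two ends of the scaling function give
\begin{equation}
\ell\simeq\begin{cases}-\dfrac{4G}{\pi^2}\dfrac{\beta\,\Delta r^2}{|\cos\varphi|},&x\to0,\\[2ex]-\Delta r/2,&x\to\infty,\end{cases}
\label{ends}
\end{equation}
where $G$ is Catalan's constant. At $\varphi=0$ these correspond to the Hermitian laws of Refs.~\cite{ZCG} and \cite{RD}, respectively. Reference \cite{LS} fitted $\ln F=\Gamma\beta+\ln A$, with $\Gamma$ linear in $\cos2\varphi$. Equation (\ref{ends}) shows that the linear decay holds for small $x$, with
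\begin{equation}
\Gamma=-\frac{4GN\Delta r^2}{\pi^2|\cos\varphi|},
\end{equation}
and that it saturates at lower temperature.

\section{Summary and discussion}
\label{sec_summary}

The Ising ring in a complex field has two kinds of finite-temperature criticality, and the mixed-state fidelity separates them. On the circle, temperature rounds the ground-state cusp according to Eq.~(\ref{scaling}). At the transitions found here the cusp is present at nonzero temperature, together with a latent heat and, inside the disk, long-range order. Equation (\ref{Ftemp}) extends the fidelity approach to an open set of interacting non-Hermitian chains.

The mechanism is simplest for $\eta=0$ and $\xi\to0$ at fixed $\beta\xi$. Equation (\ref{Irep}) then gives $e^{2\beta}\kappa\to4J_0(2\beta\xi)$. The quantity $e^{-2\beta}J_0(2\beta\xi)$ is the weight of a domain wall that winds once around the imaginary-time circle while hopping with an imaginary amplitude. Such walls destroy order in a Hermitian chain. Here their paths interfere, and order returns whenever the total weight vanishes.

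The results concern the operator $e^{-\beta\mathcal H}/Z$ used in Ref.~\cite{LS}. It is not positive, which is why the theorem of Ref.~\cite{Araki} does not apply. The ring geometry also matters, since a chain with free ends involves only one of the two competing sectors of Appendix \ref{app_int}. The latent heats in the disk decrease exponentially with $n$, and the admissible interaction strength depends on $n$. We have not derived the analog of Eq.~(\ref{scaling}) at the three-phase points or for interacting chains.

\appendix

\section{Exact solution}
\label{app_solution}

Introduce the Majorana operators $a_j=(\prod_{l<j}\sigma_l^x)\sigma_j^z$ and $b_j=(\prod_{l<j}\sigma_l^x)\sigma_j^y$. In the sector $\Pi=\sigma$, $\mathcal H$ equals
\begin{equation}
\mathcal H_\sigma=-i\sum_{j=1}^{2N}(g_ja_jb_j+b_ja_{j+1}),\quad a_{2N+1}=-\sigma a_1 .
\end{equation}
Thus $Z=\frac12\sum_\sigma\tr[(1+\sigma\Pi)e^{-\beta\mathcal H_\sigma}]$. For $\mu=1,2$ put $a_{2m+\mu}=\sqrt{2/N}\sum_ke^{ikm}A_{k\mu}$, and define $B_{k\mu}$ from $b_j$ in the same way. Each pair $\pm k$ with $0<k<\pi$ gives a block $2\Psi_k^\dagger h\Psi_k$, where $\Psi_k=(A_{k1},A_{k2},-iB_{k1},-iB_{k2})^T$ consists of four canonical fermions.

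The matrix $M(k)M(-k)^T$ has trace $2(1+\eta^2-\xi^2)$ and determinant $D^2$. So $h$ has eigenvalues $\pm\epsilon_+,\pm\epsilon_-$. (The resulting even-parity levels agree with Ref.~\cite{LS}. The odd-parity levels printed there do not reduce to the Ising spectrum at $\xi=0$ and are replaced by these.) The plain and parity-weighted thermal traces of the block are
\begin{equation}
\det(1\pm e^{-2\beta h})=4(\cosh2\beta s\pm\cosh2\beta d)^2 .
\end{equation}
For $k=0,\pi$ the block is four dimensional. In terms of Pauli matrices $\tau$, its even and odd parts are
\begin{equation}
-2\eta\tau^z-(1-e^{ik})\tau^x,\quad-2i\xi\tau^z-(1+e^{ik})\tau^x .
\label{blocks}
\end{equation}
The product of the block parities equals $\Pi$ up to a fixed sign. The ground state for $\eta\to\infty$ shows that this sign is $+$. The parity-weighted trace at $k=0$ is $2\cosh2\beta\eta-2\cosh(2\beta\sqrt{1-\xi^2})$, which equals $2\sgn(r-1)(\cosh2\beta s-\cosh2\beta d)$. At $k=\pi$ no sign appears. This proves Eq.~(\ref{Z}).

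Next, Eqs.~(\ref{sd}) and (\ref{gamma}) give
\begin{equation}
(\omega^2+\epsilon_+^2)(\omega^2+\epsilon_-^2)=2r^2[\cosh\gamma(\omega)-\cos k].
\label{det}
\end{equation}
Insert this in the products $\cosh\beta\epsilon=\prod(1+\epsilon^2/\omega^2)$ over positive $\omega\in\Omega_F$ and $\sinh\beta\epsilon=\beta\epsilon\prod(1+\epsilon^2/\omega^2)$ over positive $\omega\in\Omega_B$. Using
\begin{gather*}
\prod_{k\in\mathcal K_\sigma}2(\cosh\gamma-\cos k)=e^{N\gamma}(1+\sigma e^{-N\gamma})^2,\\
\int_0^\pi\frac{\dd k}{\pi}\ln[2(\cosh\gamma-\cos k)]=\gamma,
\end{gather*}
we obtain
\begin{gather}
C_\sigma=e^{N\psi_C}\prod_{\omega\in\Omega_F}(1+\sigma e^{-N\gamma(\omega)}),\notag\\
S_\sigma=e^{N\psi_S}\prod_{\omega\in\Omega_B}(1+\sigma e^{-N\gamma(\omega)}).
\label{dual}
\end{gather}
These products converge absolutely, since $e^{-\gamma}=O(\omega^{-4})$. Expanding them gives Eq.~(\ref{Zsum}), and its largest term gives Eq.~(\ref{psi}).

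For the fidelity we need two symmetries of $h$. Reversing the order of its four indices turns $h$ into $h^*$, so $U$ has a real characteristic polynomial. Conjugation by $\mathrm{diag}(1,1,-1,-1)$ turns $h$ into $-h$, so $U$ is similar to $U^{-1}$. Since $\det U=1$, its eigenvalues are $z_1^{\pm2}$ and $z_2^{\pm2}$. With $c_i=(z_i+z_i^{-1})/2$,
\begin{equation}
\det(1+U)=16c_1^2c_2^2,\quad\tr U=4(c_1^2+c_2^2-1).
\end{equation}
The sixteen eigenvalues of $e^{-\beta\mathcal H_\sigma}e^{-\beta\tilde{\mathcal H}_\sigma}$ in a block are the products over subsets of the eigenvalues of $U$. As their roots we take the corresponding products of $z_i^{\pm1}$. The roots sum to $4(1+c_1c_2)$ in the even subspace. They sum to $2(c_1+c_2)$ in the one-particle subspace and in the three-particle subspace.

Choose the relative sign of $z_1,z_2$ so that $c_1c_2=p>0$. Then $(c_1+c_2)^2=w$. The common sign of $z_1,z_2$ affects only the odd subspaces. We choose it so that $c_1+c_2$ has the sign of $\cosh2\beta d$, as $\sqrt{\rho^2}=\rho$ requires at $\Delta r=0$. If $w<0$ or $\cosh2\beta d=0$, we take opposite signs in the two odd subspaces. This gives Eq.~(\ref{XY}).

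For $k=0,\pi$ we use Eq.~(\ref{blocks}) and the identity $(\tr\sqrt W)^2=2+\tr W$, valid for a $2\times2$ root of unit determinant:
\begin{align}
X_0&=2\cosh\beta(\eta+\tilde\eta),\qquad Y_\pi=2\cos\beta(\xi+\tilde\xi),\notag\\
Y_0&=\left[2+\tr\,e^{2\beta(\tau^x+i\xi\tau^z)}e^{2\beta(\tau^x+i\tilde\xi\tau^z)}\right]^{1/2},\notag\\
X_\pi&=\left[2+\tr\,e^{2\beta(\tau^x+\eta\tau^z)}e^{2\beta(\tau^x+\tilde\eta\tau^z)}\right]^{1/2}.
\label{unpaired}
\end{align}
For $|\xi|,|\tilde\xi|<1$ both traces are real and exceed $2$, so $X_k+Y_k>0$ at these momenta. Projecting on $\Pi=\sigma$ and summing over $\sigma$ gives Eq.~(\ref{F}).

\section{Transitions on the imaginary axis}
\label{app_axis}

Let $\eta=0$ and $0<\xi\le1$. Then $\epsilon_\pm^2=1-\xi^2\pm2i\xi\sin(k/2)$. The two branches join into $\epsilon(q)=\sqrt{1-\xi^2+2i\xi\cos q}$ with $0\le q\le\pi$. Expanding $\ln\coth\beta\epsilon$ gives
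\begin{equation}
\kappa=4\sum_{m\ \mathrm{odd}}\frac{I(m\beta)}{m},\quad I(\beta)=\int_0^\pi\frac{\dd q}{\pi}e^{-2\beta\epsilon(q)} .
\end{equation}
Termwise integration is allowed because $\ln\coth(\beta\,\mathrm{Re}\,\epsilon)$ is integrable, also for $\xi=1$. With $\epsilon$ as the variable,
\begin{equation*}
I=\frac{2}{i\pi}\int_{1-i\xi}^{1+i\xi}\frac{\epsilon\,e^{-2\beta\epsilon}\,\dd\epsilon}{\sqrt{[(\epsilon-1)^2+\xi^2][(\epsilon+1)^2+\xi^2]}},
\end{equation*}
where the root is positive on the real axis. The path lies in $\mathrm{Re}\,\epsilon\ge0$, and the only branch points there are its ends. We may therefore straighten it to $\epsilon=1+i\xi\cos\vartheta$:
\begin{gather}
I(\beta)=e^{-2\beta}\int_0^\pi\frac{\dd\vartheta}{\pi}\,v(\xi\cos\vartheta)\,e^{-2i\beta\xi\cos\vartheta},\label{Irep}\\
v(y)=\frac{2(1+iy)}{\sqrt{(2+iy)^2+\xi^2}}.\notag
\end{gather}
The amplitude $v$ is analytic on $[-\xi,\xi]$, with $v(\pm\xi)=\sqrt{1\pm i\xi}$. The terms $m\ge3$ thus add up to $O(e^{-6\beta})$. Stationary phase at $\vartheta=0,\pi$ gives Eq.~(\ref{asym}).

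The same argument applies after differentiating under the integral sign. The derivatives of $e^{2\beta}\kappa$ with respect to $\beta$ and $\xi$ are obtained by replacing the bracket in Eq.~(\ref{asym}) with $-2\xi\sin(2\beta\xi-\theta)+O(\beta^{-1})$ and $-2\beta\sin(2\beta\xi-\theta)+O(1)$, respectively. Hence there is exactly one zero of $\kappa$ near each large zero of the cosine, and both derivatives are nonzero there. This gives Eq.~(\ref{betan}) and the stated latent heat.

For Eq.~(\ref{lro}) let $\xi<1$. Conjugation by $\prod_{j\,\mathrm{even}}\sigma_j^z$ makes the field uniform, $g=-i\xi$, and leaves every $\sigma_j^z$ unchanged. Each term of Eq.~(\ref{Z}) is a trace with a Gaussian weight, so Wick's theorem applies to $\sigma_j^z\sigma_{j+l}^z=\prod_{m=j}^{j+l-1}ib_ma_{m+1}$. As in the Hermitian chain \cite{LSM,BM}, the average for $N\to\infty$ is an $l\times l$ Toeplitz determinant. Its symbol is
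\begin{equation}
\left(\frac{1+i\xi e^{iq}}{1+i\xi e^{-iq}}\right)^{1/2}[\tanh\beta\epsilon(q)]^{\pm1},
\end{equation}
with the upper sign for $C_\sigma$ and the lower sign for $S_\sigma$.

We use the strong Szeg\H{o} theorem \cite{DIK}: if the logarithm $\sum_ml_me^{imq}$ of a complex symbol is periodic and analytic, the determinant equals $\exp(l\,l_0+\sum_{m\ge1}ml_ml_{-m})[1+o(1)]$. The hypothesis holds because $\mathrm{Re}\,\epsilon>0$ implies $\mathrm{Re}\tanh\beta\epsilon>0$. Here
\begin{equation*}
l_0=\mp\frac\kappa2,\qquad l_ml_{-m}=\alpha_m^2-\frac{(-\xi^2)^m}{4m^2}.
\end{equation*}
The determinants are therefore $\mathcal Me^{\mp\kappa l/2}[1+o(1)]$. The terms $C_\sigma$ dominate for $\kappa>0$, the terms $S_\sigma$ dominate for $\kappa<0$, and the two have equal weight for $\kappa=0$. Finally, $\epsilon(\pi-q)=\epsilon(q)^*$ gives $\alpha_m^*=(-1)^m\alpha_m$. So $\alpha_m^2$ is real and $\mathcal M>0$.

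Now let $\xi>1$ and $\omega_0=\sqrt{\xi^2-1}$. Near $\omega_0$ we have $\gamma\simeq2\omega_0|\omega-\omega_0|/\xi$. At the temperatures (\ref{res}), $\omega_0$ lies at distance $\pi/2\beta$ from $\Omega_B$, so $\gamma_*\simeq\pi\omega_0/\xi\beta$. Also $s\ge ck$ on $[0,\pi]$, and $s\simeq\xi k/2\omega_0$ for small $k$. Since $\int_0^\infty\ln\coth y\,\dd y=\pi^2/8$,
\begin{equation*}
\kappa\ge\gamma_*-\frac2\pi\int_0^\pi\ln\coth(\beta s)\,\dd k=\frac{\pi\omega_0}{2\xi\beta}[1+o(1)].
\end{equation*}
Thus $\kappa>0$ near $\beta_n$ for large $n$. Put $\omega=(n-\frac12)\pi/\beta$. The leading terms of Eq.~(\ref{Zsum}) are $A=\emptyset$ and $A=\{\pm\omega\}$, with sum $2e^{N[\psi_C-\gamma(\omega)]}\cosh N\gamma(\omega)$. The function $\psi_C-\gamma(\omega)$ is analytic, because the subtraction removes the only vanishing factor (\ref{det}) from the integrand of $\psi_C$. Since $\gamma(\omega)\simeq2\omega_0^2|\beta-\beta_n|/\xi\beta_n$, Eq.~(\ref{res}) follows.

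\section{Stability against interactions}
\label{app_int}

We use a continuous-time form of the quantum transfer matrix \cite{Suzuki,TTW}. Write
\begin{equation*}
\mathcal H+\mathcal V=\sum_mH^0_m-\sum_{m,a}\lambda_aL_m^aR_{m+1}^a .
\end{equation*}
Here $H_m^0$ is the part of $\mathcal H$ inside cell $m$. The label $a$ runs over the finitely many pairs $(L^a,R^a)$ of two-site Pauli strings with equal parity under $\Pi$.

Expand $e^{-\beta(\mathcal H+\mathcal V)}$ in its Dyson series in the $\lambda_a$, with times scaled to $[0,1]$. A term assigns to each intercell bond a finite set $\mathsf x$ of labeled times. Let $\mu$ be the measure that sums over the size and the labels of $\mathsf x$ and integrates over the ordered times. The trace factorizes over cells:
\begin{equation}
Z=\int\prod_{m=1}^N\dd\mu(\mathsf x_m)\,\mathsf T(\mathsf x_{m-1},\mathsf x_m),\quad\mathsf x_0=\mathsf x_N .
\end{equation}
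The kernel $\mathsf T(\mathsf x,\mathsf y)$ is the one-cell trace of the evolution $e^{-\beta H^0}$ with time-ordered insertions $\beta\lambda_aR^a$ at the points of $\mathsf x$ and $L^a$ at those of $\mathsf y$. It obeys $|\mathsf T|\le c^{1+|\mathsf x|+|\mathsf y|}$, locally uniformly in complex parameters, and $\int c^{2|\mathsf x|}\dd\mu<\infty$. So $\mathsf T$ is a Hilbert--Schmidt operator on $L^2(\mu)$, analytic in all parameters, and $Z=\tr\mathsf T^N$ for $N\ge2$.

Call $\mathsf x$ even or odd according to its number of $\Pi$-odd labels. The kernel vanishes unless $\mathsf x$ and $\mathsf y$ have the same parity, so $\mathsf T=\mathsf T_e\oplus\mathsf T_o$. For $\mathcal V=0$, the difference $\tr\mathsf T_e^N-\tr\mathsf T_o^N$ is the partition function with one Ising bond reversed. That reversal interchanges $\mathcal H_+$ and $\mathcal H_-$. For $r<1$ it follows that
\begin{equation*}
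\tr\mathsf T_e^N=\tfrac12(C_++C_-),\quad\tr\mathsf T_o^N=\tfrac12(S_++S_-).
\end{equation*}
These traces determine the nonzero eigenvalues and their multiplicities, through the poles of $\sum_{N\ge2}z^N\tr\mathsf T_{e,o}^N$. By Eq.~(\ref{dual}), $\mathsf T_e$ and $\mathsf T_o$ have simple leading eigenvalues $\Lambda_e=e^{\psi_C}$ and $\Lambda_o=e^{\psi_S}$. Each is separated in modulus from the rest of its sector.

Take a closed interval around $\beta_n$ on which $\partial_\beta\kappa\ne0$. For small $\eta$ and $\mathcal V_m$ these eigenvalues remain simple and leading throughout the interval. They and their projectors $P_{e,o}$ depend analytically on the parameters \cite{Kato}. Hence $Z=\Lambda_e^N+\Lambda_o^N$ up to exponentially smaller terms.

The $\mathcal{PT}$ symmetry makes $Z$ real for every $N$. Near each end of the interval one eigenvalue dominates and equals $\lim Z_{N+1}/Z_N$, so it is real there. By analyticity in $\beta$ both are real on the whole interval, and by continuity they are positive. The implicit function theorem now gives a simple zero of $\ln(\Lambda_e/\Lambda_o)$ near $\beta_n$. This is a first-order transition.

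Let $\mathsf T'$ be the kernel with one extra $\sigma^z$ inserted at time zero. It interchanges the two sectors. The correlation of two spins $l$ cells apart is $\tr(\mathsf T'\mathsf T^{l-1}\mathsf T'\mathsf T^{N-l-1})/Z$. At the crossing, its limit for $N\to\infty$ and then $l\to\infty$ is $\Lambda_e^{-2}\tr(\mathsf T'P_e\mathsf T'P_o)$. This is continuous in the parameters and equals $\mathcal M>0$ at $\eta=0$, $\mathcal V=0$. So the long-range order persists.

\section{Scaling near the circle}
\label{app_circle}

Let $t=\tanh\beta h$ and $\mathcal N=\prod_\pm\cosh\beta\epsilon_\pm\cosh\beta\tilde\epsilon_\pm$. From $1+U=2(1+t)^{-1}(1+t\tilde t)(1+\tilde t)^{-1}$ we get $p^2=\mathcal N^2\det(1+t\tilde t)$. The normalized factors of Eq.~(\ref{F}) are thus
\begin{equation}
f_k^\pm=\frac{X_k\pm Y_k}{16\mathcal N}=\frac14\sqrt{\det(1+t\tilde t)}+\frac{1\pm u}{4\mathcal N}.
\end{equation}

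Fix a small $k_0>0$. For $k\le k_0$ and fields near $(\cos\varphi,\sin\varphi)$, $d$ is real, $\epsilon_+$ is near $2|\cos\varphi|$, and $\epsilon_-=D/\epsilon_+$ is small. The two diagonal blocks of $h^2$ then have simple eigenvalues and analytic eigenvector matrices, and in these bases $M(k)$ and $M(-k)^T$ are diagonal. Scale the eigenvectors so that both large entries equal $\epsilon_+$ and the two eigenvector matrices have equal determinants. This gives an analytic invertible $Q$ with
\begin{equation}
Q^{-1}hQ=\epsilon_+\tau^x\oplus\frac1{\epsilon_+}\begin{pmatrix}0&r^2-e^{-ik}\\r^2-e^{ik}&0\end{pmatrix}.
\label{normal}
\end{equation}
The right side is Hermitian, and $Q^{-1}\tilde Q=1+O(1/\beta)$.

Put $k=2|\cos\varphi|q/\beta$. Uniformly for bounded $q$, Eq.~(\ref{normal}) gives
\begin{gather*}
\det(1+t\tilde t)\to4|1+\zeta_1\zeta_2^*|^2>0,\\
e^{-2\beta(\epsilon_++\tilde\epsilon_+)}\tr U\to1,\\
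4e^{-\beta(\epsilon_++\tilde\epsilon_+)}\mathcal N\to\cosh E_1\cosh E_2 .
\end{gather*}
Therefore
\begin{equation}
f_k^\pm\to\tfrac12\left(|1+\zeta_1\zeta_2^*|\pm\sech E_1\sech E_2\right).
\label{limit}
\end{equation}

To control large $\beta k$, note that $\mathrm{Re}\,\epsilon_\pm\ge ck$ on $[0,\pi]$ and $s\ge c$. Let $\Sigma$ be the matrix equal to $\pm1$ on the spectral subspaces of $h$ with positive and negative real part. For $\beta k\ge1$,
\begin{gather}
\|t-\Sigma\|\le c'e^{-c\beta k},\qquad\|\Sigma-\tilde\Sigma\|\le\frac{c'}{\beta k},\notag\\
\|U\|^{1/2}\le c'e^{-c\beta k}\mathcal N .
\label{tail}
\end{gather}
For $k\le k_0$ these bounds are read off from Eq.~(\ref{normal}). For $k\ge k_0$ the spectrum stays a fixed distance from the imaginary axis. They then follow from Cauchy's integral formula on contours at a small fixed distance from the spectrum, which also covers exceptional points. In both cases we use $\mathcal N\ge c\,e^{2\beta(s+\tilde s)}$.

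The last bound gives $|1\pm u|/\mathcal N=O(e^{-c\beta k})$. Moreover, $\det(1+\Sigma\tilde\Sigma)=\det(\Sigma+\tilde\Sigma)$ and $(\Sigma+\tilde\Sigma)^2=4-(\Sigma-\tilde\Sigma)^2$. Hence, for large $\beta k$, $\det(1+t\tilde t)=16+O[(\beta k)^{-2}]$ is positive and
\begin{equation}
f_k^\pm=1+O[(\beta k)^{-2}].
\label{dom}
\end{equation}

For $k\le k_0$ we have $u\ge0$, so $|f_k^-|/f_k^+\le1$. By Eq.~(\ref{limit}) this ratio is bounded away from $1$ for $q\le1$. For $k\ge k_0$ it is $1+O(e^{-c\beta})$. So at large fixed $\beta$ the parity-weighted products in Eq.~(\ref{F}) are smaller than the others by a factor $O(e^{-cN/\beta})$. The same argument for coincident fields shows that $\kappa>0$ at both fields. Thus
\begin{equation}
\ell=\int_0^\pi\frac{\dd k}{2\pi}\ln f_k^+ .
\end{equation}
Dominated convergence, with Eqs.~(\ref{limit}) and (\ref{dom}), proves Eq.~(\ref{scaling}).

For $x_1=-x_2=x$, put $E=\sqrt{x^2+q^2}$ and $\nu=\tanh^2E$. The argument of the logarithm in $\Phi$ is
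\begin{equation*}
f=\tfrac12\left[\sqrt{(1+\nu)^2-4\nu x^2/E^2}+1-\nu\right],
\end{equation*}
and $q/E\le f\le1$. Setting $q=xy$, dominated convergence gives $\Phi/x\to\frac12\int_0^\infty\ln(1+y^{-2})\,\dd y=\pi/2$ as $x\to\infty$. As $x\to0$, the bound $1-f\le2\nu x^2/E^2$ justifies
\begin{equation*}
\frac{\Phi}{x^2}\to\int_0^\infty\frac{1-\sech2q}{2q^2}\,\dd q=\frac4\pi\sum_{m\ge0}\frac{(-1)^m}{(2m+1)^2}=\frac{4G}{\pi},
\end{equation*}
where the sum comes from the partial fractions of $\sech$. This proves Eq.~(\ref{ends}).

\end{document}
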